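\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{Which $\Phi$-Ribbons Tensorize?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beigi and Gohari proved that the $\Phi$-ribbon satisfies tensorization and data processing when $1/\Phi''$ is concave. We determine all continuous convex functions $\Phi$ for which tensorization holds up to a dimension-free constant. The answer is an explicit inequality for two-valued functions. It also implies data processing up to a constant, and it holds for instance for $|t|^p$ on the real line for every $p>1$. We show that each of these ribbons is equivalent to the ribbon of $t\log t$ or of a power $t^\alpha$ with an explicit $\alpha\in(1,2]$. Tensorization holds without loss if and only if $1/\Phi''$ is concave. In that case we prove that the $\Phi$-ribbon always contains the hypercontractivity ribbon, and we characterize the functions $\Phi$ for which the two ribbons coincide.
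\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that two parties observe i.i.d.\ samples $X^n$ and $Y^n$ of a correlated source and want to produce another correlated pair without communicating. To rule this out for all $n$ at once, one looks for a measure of correlation that obeys data processing and that remains under control as $n$ grows. The standard examples are maximal correlation and the hypercontractivity ribbon (HC~ribbon) of Ahlswede and G\'acs~\cite{AG}. Both \emph{tensorize}: they take the same value on $(X^n,Y^n)$ as on $(X,Y)$.

\paragraph{$\Phi$-ribbon:}
For a convex function $\Phi$ let $H_\Phi(f)=\E[\Phi(f)]-\Phi(\E f)$. Beigi and Gohari~\cite{BG} defined the $\Phi$-ribbon $\fR_\Phi(X_1,\dots,X_k)$ as the set of $\lambda\in[0,1]^k$ such that
\begin{equation}\label{eq:ribbon}
H_\Phi(f)\geq\sum_{i=1}^k\lambda_iH_\Phi(\E[f|X_i])\qquad\text{for all }f=f(X_1,\dots,X_k).
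\end{equation}
The function $t\log t$ gives the HC~ribbon $\fR$, and $t^2$ gives the maximal correlation ribbon (MC~ribbon) $\fS$. Their main theorem is that $\fR_\Phi$ satisfies tensorization and data processing for all $\Phi$ in the class $\mathscr F$ of smooth non-affine convex functions with $1/\Phi''$ concave. They also showed that $\fS$ is the largest of these ribbons.

The class $\mathscr F$ comes from the subadditivity of $\Phi$-entropy~\cite{LO,Chafai,BLM}, which also underlies Raginsky's tensorization theorem for strong data processing inequality (SDPI) constants~\cite{Raginsky}. It is a narrow class: its only members defined on the whole real line are quadratic. Recent work of Wang and Gohari gives inner bounds on $\fR_\Phi$ from independence structures~\cite{WG1}, extends the ribbon to matrices, and removes a compactness assumption from its relation to the SDPI constant~\cite{WG2}. These results on ribbons again assume that $\Phi$ lies in $\mathscr F$ or in its matrix analogue.

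\paragraph{Our contributions:}
We allow any continuous convex $\Phi$, and ask when its ribbon tensorizes up to a constant that does not depend on the number of factors, the number of parties, or the distributions. Theorem~\ref{thm:main} shows that this happens if and only if, for some $K$ and all $s,t,\epsilon$,
\begin{equation}\label{eq:K}
\epsilon\Phi(s)+(1-\epsilon)\Phi(t)-\Phi\big(\epsilon s+(1-\epsilon)t\big)\leq K\,h(\epsilon)\Big(\int_t^s\sqrt{\Phi''(u)}\dd u\Big)^2,
\end{equation}
where $h$ is the binary entropy function. Theorem~\ref{thm:power} identifies all the resulting ribbons. Up to a constant depending only on $K$, each is the HC~ribbon or the ribbon of a power $t^\alpha$ with $\alpha\in(1,2]$.

Theorem~\ref{thm:exact} treats the case of no loss. It shows that $\fR\subseteq\fR_\Phi$ for every $\Phi\in\mathscr F$, so the HC~ribbon is the smallest member of the family of~\cite{BG}, and it says exactly when $\fR_\Phi=\fR$. A comparison in the same direction, from modified log-Sobolev inequalities to Beckner inequalities up to a universal constant, is due to Adamczak, Polaczyk and Strzelecki~\cite{APS}.

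\section{Preliminaries}

Random variables take finitely many values unless stated otherwise, and logarithms are natural. We write $X_{[k]}=(X_1,\dots,X_k)$, and $X_{\widehat i}$ for this tuple with $X_i$ removed. We put $|\lambda|=\sum_i\lambda_i$ and $\E[g;E]=\E[g\mathbf 1_E]$. To \emph{truncate} a number to a closed interval is to replace it by the nearest point of that interval.

\subsection{$\Phi$-entropy}

Throughout, $\Phi$ is a continuous, convex, non-affine function on an interval whose interior is $I$. By continuity it suffices to test our inequalities on functions with values in $I$. The distributional second derivative of $\Phi$ is a measure $\mu$ on $I$. The density of its absolutely continuous part is denoted by $w$. This is the almost everywhere defined $\Phi''$ in~\eqref{eq:K}. Let $L$ be a primitive of $\sqrt w$. For an interval $B$ with endpoints $s,t$ we write
$$|B|=|s-t|,\qquad w(B)=\int_Bw,\qquad \ell(B)=\ell(s,t)=|L(s)-L(t)|.$$
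The Cauchy--Schwarz inequality gives $\ell(B)^2\leq|B|\,w(B)$.

The conditional $\Phi$-entropy $H_\Phi(f|X)=\E[\Phi(f)]-\E[\Phi(\E[f|X])]$ obeys the chain rule
$$H_\Phi(f)=H_\Phi(f|X)+H_\Phi(\E[f|X]).$$
For $t^2$ and $t\log t$ we write $\Var$ and $\Ent$ in place of $H_\Phi$. In particular, $\Var(f|X)$ includes the average over $X$. Since $H_\Phi(f)$ is non-negative and concave in the law of $f$,
\begin{equation}\label{eq:dom}
\mathrm{law}(f)\geq\kappa\,\mathrm{law}(g)\quad\Longrightarrow\quad H_\Phi(f)\geq\kappa H_\Phi(g).
\end{equation}

Let $J_\epsilon(s,t)$ be the left side of~\eqref{eq:K}, and let $J=J_{1/2}$. For $t<s$ we have
\begin{equation}\label{eq:green}
J_\epsilon(s,t)=\int_{(t,s)}\min\{(1-\epsilon)(u-t),\,\epsilon(s-u)\}\dd\mu(u).
\end{equation}
Hence $J_\epsilon\leq2J$, and $J$ increases with the interval. If $\Phi$ is differentiable, let $D(s,t)=\Phi(s)-\Phi(t)-\Phi'(t)(s-t)$. From $\E[D(f,c)]=H_\Phi(f)+D(\E f,c)$ we get
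\begin{equation}\label{eq:min}
H_\Phi(f|X)=\min_{v=v(X)}\E[D(f,v)],
\end{equation}
with the minimum attained at $v=\E[f|X]$. For $t\log t$ we denote $D$ by $d(x,y)=x\log(x/y)-x+y$.

\subsection{Ribbons and SDPI constants}

Let $\varphi_1(t)=t\log t$ and $\varphi_\alpha(t)=t^\alpha$ for $\alpha\in(1,2]$, all on $[0,\infty)$. Then $\fR_{\varphi_1}=\fR$ by~\cite{Nair,BG}, and $\fR_{\varphi_2}=\fS$. The SDPI constant $\eta_\Phi(X,Y)$ is the least $\eta\geq0$ such that $H_\Phi(\E[f|Y])\leq\eta H_\Phi(f)$ for all $f=f(X)$. For $\varphi_1$ it is the constant $s^*$ of~\cite{AG}, and for $\varphi_2$ it is the squared maximal correlation $\rho^2$.

\begin{theorem}[\cite{BG}]\label{thm:BG}
Suppose that $J_\epsilon$ is jointly convex for every $\epsilon$, as is the case for $\Phi\in\mathscr F$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p(y_{[k]}|x_{[k]})=\prod_ip(y_i|x_i)$, then $\fR_\Phi(X_{[k]})\subseteq\fR_\Phi(Y_{[k]})$.
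\item If $X_{[k]}$ and $Y_{[k]}$ are independent, then $\fR_\Phi(X_1Y_1,\dots,X_kY_k)=\fR_\Phi(X_{[k]})\cap\fR_\Phi(Y_{[k]})$.
\item $\eta_\Phi(X^n,Y^n)=\eta_\Phi(X,Y)$.
\item $H_\Phi(f)\leq\sum_iH_\Phi(f|Z_{\widehat i})$ for functions of independent $Z_1,\dots,Z_n$.
\end{enumerate}
\end{theorem}

These statements are given in~\cite{BG} for $\Phi\in\mathscr F$, and their proofs use only the convexity of $J_\epsilon$. For (iii) see also~\cite{Raginsky}. Part (iv) is the classical subadditivity~\cite{LO,Chafai}.

It is convenient to treat ribbons and SDPI constants together. Fix jointly distributed $Z,X_1,\dots,X_k$, with $Z$ non-constant, and weights $\lambda_i\geq0$. Let $\gamma_\Phi$ be the largest $\gamma$ such that
\begin{equation}\label{eq:gamma}
\gamma H_\Phi(f)\leq\sum_{i=1}^k\lambda_iH_\Phi(f|X_i)\qquad\text{for all }f=f(Z).
\end{equation}
For $Z=X_{[k]}$, the chain rule shows that $\lambda\in\fR_\Phi(X_{[k]})$ if and only if $|\lambda|-1\leq\gamma_\Phi$. For $Z=X$, $k=1$, $X_1=Y$ and $\lambda_1=1$, we have $\gamma_\Phi=1-\eta_\Phi(X,Y)$. We abbreviate $\gamma_{\varphi_\alpha}$ to $\gamma_\alpha$. \emph{Every inequality between such constants below is asserted for all choices of $Z$, $X_{[k]}$ and $\lambda$.}

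If $w$ is not almost everywhere zero, then $\Phi$ has a second order Taylor expansion with positive second derivative at some point $c$. Testing~\eqref{eq:gamma} on $c+\epsilon f$ and letting $\epsilon\to0$, as in~\cite{BG,Raginsky}, gives
\begin{equation}\label{eq:var}
\gamma_\Phi\leq\gamma_2.
\end{equation}

\section{Tensorization of the $\Phi$-ribbon}

We first make precise what it means to lose a constant.

\begin{definition}
For $C\geq1$, let $\fR^C_\Phi(X_{[k]})$ be the set of $\lambda\in[0,1]^k$ such that, for all $f=f(X_{[k]})$,
$$(|\lambda|-1)H_\Phi(f)\leq C\sum_{i=1}^k\lambda_iH_\Phi(f|X_i).$$
\end{definition}

Thus $\fR^1_\Phi=\fR_\Phi$. Points with $|\lambda|\leq1$ lie in all these sets, and for $|\lambda|>1$ we have
\begin{equation}\label{eq:rescale}
\lambda\in\fR_\Phi^C\quad\Longleftrightarrow\quad\frac{C\lambda}{1+(C-1)|\lambda|}\in\fR_\Phi.
\end{equation}
The coordinates of the rescaled point still sum to more than one. So membership in $\fR_\Phi^C$ always gives a nontrivial point of $\fR_\Phi$.

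\begin{definition}
Let $K_\Phi$ be the least $K$ such that~\eqref{eq:K} holds for all $s,t\in I$ and $\epsilon\in(0,1)$, with $K_\Phi=\infty$ if there is none.
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
The following are equivalent. Each of {\rm(b)--(f)} asserts the existence of a finite $C\geq1$ that works for all $n$, $k$ and all random variables.
\begin{enumerate}[label={\rm(\alph*)}]
\item $K_\Phi<\infty$.
\item If the tuples $X^{(1)}_{[k]},\dots,X^{(n)}_{[k]}$ are independent and $\bar X_i=(X_i^{(1)},\dots,X_i^{(n)})$, then
$$\bigcap_{j=1}^n\fR_\Phi\big(X^{(j)}_{[k]}\big)\subseteq\fR_\Phi^C(\bar X_1,\dots,\bar X_k).$$
\item $\fR_\Phi(X,Y)\subseteq\fR^C_\Phi(X^n,Y^n)$, and the $\Phi$-ribbon of at least one pair of non-constant random variables contains a point with $\lambda_1+\lambda_2>1$.
\item $1-\eta_\Phi(X,Y)\leq C\big(1-\eta_\Phi(X^n,Y^n)\big)$.
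\item $\fR(X_{[k]})\subseteq\fR_\Phi^C(X_{[k]})$.
\item $H_\Phi(f)\leq C\sum_{i=1}^nH_\Phi(f|Z_{\widehat i})$ for all functions of independent $Z_1,\dots,Z_n$.
\end{enumerate}
They imply data processing: $\fR_\Phi(X_{[k]})\subseteq\fR^C_\Phi(Y_{[k]})$ whenever $p(y_{[k]}|x_{[k]})=\prod_ip(y_i|x_i)$. All the constants $C$ can be chosen to depend only on $K_\Phi$. Conversely, each of {\rm(b), (d), (e), (f)} implies $K_\Phi\leq C_*C$ for a universal constant $C_*$.
\end{theorem}

The inclusion opposite to (b), namely $\fR_\Phi(\bar X_{[k]})\subseteq\bigcap_j\fR_\Phi(X^{(j)}_{[k]})$, holds for every $\Phi$ by restricting to functions of one factor.

The proof of Theorem~\ref{thm:BG} adds one factor at a time, so any loss in it would accumulate with $n$. We will instead compare $\Phi$ with a function whose ribbon tensorizes exactly. If $K_\Phi<\infty$, then $\Phi$ is differentiable and $\ell(s,t)>0$ for $s\neq t$ (Lemma~\ref{lem:geom} below), and we define
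$$A_\Phi=\sup_{s\neq t}\frac{(s-t)\big(\Phi'(s)-\Phi'(t)\big)}{\ell(s,t)^2}\in[1,\infty].$$
Finiteness of $A_\Phi$ is the reverse H\"older inequality $|B|\,w(B)\leq A_\Phi\,\ell(B)^2$, a form of Muckenhoupt's $A_\infty$ condition on $\Phi''$.

\begin{theorem}\label{thm:power}
Let $K_\Phi<\infty$ and $\alpha=1+1/A_\Phi\in[1,2]$. There is a constant $C$ depending only on $K_\Phi$ such that
$$C^{-1}\gamma_\alpha\leq\gamma_\Phi\leq C\gamma_\alpha\qquad\text{and}\qquad\gamma_1\leq C\gamma_\Phi.$$
In particular $\fR_\Phi\subseteq\fR^C_{\varphi_\alpha}$ and $\fR_{\varphi_\alpha}\subseteq\fR^C_\Phi$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $A_\Phi<\infty$, then $\gamma_\Phi\leq\gamma_2\leq CA_\Phi\gamma_\Phi$, so $\fR_\Phi\subseteq\fS\subseteq\fR_\Phi^{CA_\Phi}$.
\item If $A_\Phi=\infty$, then $\gamma_\Phi\leq\gamma_1$, so $\fR_\Phi\subseteq\fR\subseteq\fR_\Phi^C$.
\end{enumerate}
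\end{theorem}

This theorem is proved in Section~\ref{sec:power}. The necessity of~\eqref{eq:K} rests on the next proposition, proved in Appendix~\ref{app:bits}.

\begin{proposition}\label{prop:bits}
If the inequality in Theorem~\ref{thm:main}{\rm(f)} holds with constant $C$ for any number of independent uniform bits, then $K_\Phi\leq C_*C$.
\end{proposition}

In particular $K_\Phi\leq C_*$ for all $\Phi\in\mathscr F$, so on $\mathscr F$ the constant in Theorem~\ref{thm:power} is universal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). By~\eqref{eq:rescale} and Theorem~\ref{thm:BG}, the sets $\fR^C_{\varphi_\alpha}$ satisfy tensorization and data processing exactly. Theorem~\ref{thm:power} gives
$$\fR_\Phi\subseteq\fR^C_{\varphi_\alpha}\subseteq\fR_\Phi^{C^2}.$$
This proves (b), data processing and the inclusion in (c). Similarly (d) follows from Theorem~\ref{thm:BG}(iii), and (e) from $\gamma_1\leq C\gamma_\Phi$. For independent $X,Y$ we have $(1,1)\in\fR(X,Y)$, so (e) and~\eqref{eq:rescale} give the rest of (c).

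Next let $Z_1,\dots,Z_n$ be independent, $n\geq2$, and let $\lambda_i=1/(n-1)$ for all $i$. The inequality in (f) says exactly that $\lambda\in\fR^C_\Phi(Z_{\widehat1},\dots,Z_{\widehat n})$. This tuple is a product of $n$ tuples, in the $j$-th of which party $j$ holds a constant and all other parties hold $Z_j$. For every $\Phi$, the point $\lambda$ belongs to the ribbon of each factor. Hence (b) implies (f). Theorem~\ref{thm:BG} puts $\lambda$ in the HC~ribbon of the product, so (e) also implies (f). By Proposition~\ref{prop:bits}, (f) implies (a).

For the remaining implications, let $X$ be a uniform bit, and obtain $Y$ by replacing $X$ with an erasure symbol $*$ with probability $\epsilon\leq1/2$. For $f=f(X^n)$,
\begin{equation}\label{eq:erasure}
H_\Phi(f|Y^n)=\epsilon\sum_{i=1}^nH_\Phi(f|X_{\widehat i})+O(\epsilon^2).
\end{equation}
Since $1-\eta_\Phi(X,Y)=\epsilon$, statement (d) gives $\epsilon H_\Phi(f)\leq CH_\Phi(f|Y^n)$. Letting $\epsilon\to0$ and using Proposition~\ref{prop:bits}, we get (a).

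Finally assume (c). Then some non-constant $U,V$ satisfy $H_\Phi(f)\leq C'\big(H_\Phi(f|U)+H_\Phi(f|V)\big)$ for all $f=f(U,V)$. The support of $(U,V)$ contains two points that differ in both coordinates. Let $f$ equal $s$ and $u$ at these points, and $t$ elsewhere. By~\eqref{eq:dom} and $J_\epsilon\leq2J$, there is $Q\geq1$ such that
\begin{equation}\label{eq:triangle}
J(s,u)\leq Q\big(J(s,t)+J(t,u)\big)\qquad\text{for all }s,t,u\in I.
\end{equation}
Return to the erasure source, and let $f=f(X,Y)$ and $f_0=\E[f|X]$. Then
$$H_\Phi(f|Y)=\epsilon J\big(f(0,*),f(1,*)\big),\qquad H_\Phi(f|X)\geq\epsilon\sum_{x=0,1}J\big(f_0(x),f(x,*)\big),$$
where we used~\eqref{eq:dom} and the monotonicity of $J$. Applying~\eqref{eq:triangle} twice to $H_\Phi(f_0)=J(f_0(0),f_0(1))$, and then the chain rule, we get
$$\epsilon H_\Phi(f)\leq2Q^2\big(H_\Phi(f|X)+H_\Phi(f|Y)\big).$$
So $(\lambda,\lambda)\in\fR_\Phi(X,Y)$ when $(2\lambda-1)/\lambda=\epsilon/(2Q^2)$. Now (c) gives $\epsilon H_\Phi(f)\leq2Q^2CH_\Phi(f|Y^n)$ for all $f=f(X^n)$, and (a) follows from~\eqref{eq:erasure} as before.
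\end{proof}

\subsection{Examples}

By~\eqref{eq:green} and $\epsilon(1-\epsilon)\leq h(\epsilon)$, a differentiable $\Phi$ for which the supremum defining $A_\Phi$ is finite has $K_\Phi\leq A_\Phi$. This applies to $|t|^p$ on $\mathbb R$ for every $p>1$: the ratio in that supremum is scale invariant and extends continuously to $\mathbb R^2\setminus\{0\}$. So all these functions satisfy Theorem~\ref{thm:main}, although only $t^2$ belongs to $\mathscr F$.

Condition~\eqref{eq:K} is preserved by sums. Thus $t\log t+t^4$ on $[0,\infty)$ is another example outside $\mathscr F$. It has $A_\Phi=\infty$, since its derivative is unbounded near $0$.

In contrast, Lemma~\ref{lem:geom} below shows that $K_\Phi=\infty$ for $|t|$ and $e^t$ on $\mathbb R$, and for $-\log t$ and $-\sqrt t$ on $(0,\infty)$. The function $|t|$ violates~\eqref{eq:triangle}, so its ribbon is the triangle $\lambda_1+\lambda_2\leq1$ for every non-constant pair. Hence the second clause of (c) cannot be dropped.

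The two cases of Theorem~\ref{thm:power} are different even up to constants.

\begin{example}\label{ex:Z}
Let $Z$ equal $1,2,3$ with probabilities $1-2\epsilon,\epsilon,\epsilon$, where $\epsilon\leq1/3$. Let $X_1=\mathbf 1_{Z=3}$, $X_2=\mathbf 1_{Z=1}$ and $\lambda=(1,1)$. Then
$$\Var(f)\leq3\epsilon\big(f(1)-f(2)\big)^2+2\epsilon\big(f(2)-f(3)\big)^2\leq6\big(\Var(f|X_1)+\Var(f|X_2)\big),$$
so $\gamma_2\geq1/6$. The function $f=\mathbf 1_{Z=3}$ gives $\gamma_1\leq\log2/\log(1/\epsilon)$. Hence no $C$ satisfies $\fS\subseteq\fR_{\varphi_1}^C$ for all sources.
\end{example}

\section{Comparison with power functions}\label{sec:power}

In this section $K_\Phi<\infty$ and $A=A_\Phi$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $K_\Phi$, unless we say otherwise. For a bounded interval $B$, let $B_\epsilon$ be what remains after removing a piece of length $\epsilon|B|$ from each end. The next two lemmas are proved in Appendix~\ref{app:geom}.

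\begin{lemma}\label{lem:geom}
The measure $\mu$ is absolutely continuous. For bounded intervals $B'\subseteq B\subseteq I$ of positive length, we have $0<\ell(B)<\infty$, and the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $|B|\,w(B_\epsilon)\lesssim\log(1/\epsilon)\,\ell(B)^2$ for $0<\epsilon<1/2$.
\item If $B'$ shares an endpoint with $B$ and $|B'|=\delta|B|$, then $\ell(B')^2\lesssim\delta\log(2/\delta)\,\ell(B)^2$.
\item If $|B'|\geq\delta|B|$, then $\ell(B')\gtrsim\ell(B)$, with a constant that also depends on $\delta$.
\item $J(s,t)\asymp\ell(s,t)^2\lesssim D(s,t)$ for all $s,t\in I$.
\item If $c'<c<s$ lie in $I$ and $s-c\geq R(c-c')$ with $R\geq16$, then
$$D(s,c)\gtrsim(\log\log R)\,\frac{s-c}{c-c'}\,\ell(c',c)^2.$$
\end{enumerate}
\end{lemma}

The divergence $D(s,c)$ can be much larger than $\ell(s,c)^2$ only when $c$ is relatively close to an endpoint of $I$. If $\inf I$ is finite, we translate so that $\inf I=0$. Given $c\in I$, we then put $c_j=2^jc$ for $j\geq0$, and for those $j$ with $c_j\in I$ we put
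$$m_j=\frac{\ell(0,c_j)^2}{c_j},\qquad M_j=m_0+\dots+m_j,\qquad n_j=\min\{j+1,A\}.$$

\begin{lemma}\label{lem:dyadic}
Let $c<s$ lie in $I$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\inf I=-\infty$, or if $\inf I=0$ and $s<4c$, then $D(s,c)\lesssim\ell(s,c)^2$.
\item If $\inf I=0$ and $s\in[c_j,c_{j+1})$ with $j\geq2$, then $D(s,c)\lesssim c_jM_j$.
\item If $\inf I=0$ and $c_j\in I$ with $j\geq1$, then
$$m_{j-1}\asymp m_j,\qquad\ell(c_{j-1},c_j)^2\asymp c_jm_j,\qquad w([c_{j-1},c_j])\gtrsim m_j,\qquad M_j\lesssim n_jm_j.$$
\end{enumerate}
\end{lemma}

For $a\in(0,\infty]$, let $\gamma^{(a)}$ be the best constant in~\eqref{eq:gamma} for $\Ent$, tested only on positive functions with $\max f/\min f\leq e^a$. Then $\gamma_1\leq\gamma^{(a)}\leq\gamma_2$ by the argument for~\eqref{eq:var}, and $\gamma_1=\gamma^{(\infty)}=\inf_{a<\infty}\gamma^{(a)}$. We will show that $\gamma_\Phi\asymp\gamma^{(a)}$ when $a$ is a small multiple of $A$.

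\subsection{The lower bound}

We apply the entropy inequality to nonlinear images of $f$ and to their truncations. Both devices are classical for Poincar\'e and Sobolev inequalities, see~\cite{Matousek,BCLS}. The work lies in choosing the images.

\begin{proposition}\label{prop:lower}
We have $\gamma_2\lesssim A\gamma_\Phi$ if $A<\infty$. For $\theta\in(0,1]$ and $a\geq\theta A$, we have $\gamma^{(a)}\lesssim\gamma_\Phi$, with a constant depending only on $K_\Phi$ and $\theta$.
\end{proposition}

\begin{proof}
Since $\ell^2\lesssim D\leq A\ell^2$, equation~\eqref{eq:min} gives
\begin{equation}\label{eq:L}
\Var(L(f)|X)\lesssim H_\Phi(f|X),
\end{equation}
and also $H_\Phi(f)\leq A\Var(L(f))$ when $A<\infty$. This proves the first claim. It also proves the second whenever $\theta A$ is bounded in terms of $K_\Phi$, so we assume that $\theta A$ is large. In the rest of this proof constants may depend on $\theta$.

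Fix $f$ and let $c=\E f$. We construct a family $\mathcal S$ of positive functions on $I$, each with $\sup S/\inf S\leq e^a$, such that
\begin{align}
\sum_{S\in\mathcal S}d\big(S(s),S(t)\big)&\lesssim D(s,t)\qquad\text{for all }s,t\in I,\label{eq:goal1}\\
H_\Phi(f)&\lesssim\Var(L(f))+\sum_{S\in\mathcal S}\Ent(S(f)).\label{eq:goal2}
\end{align}
These suffice. Indeed, \eqref{eq:goal1} and~\eqref{eq:min} give $\sum_S\Ent(S(f)|X_i)\lesssim H_\Phi(f|X_i)$. Using~\eqref{eq:goal2}, $\gamma^{(a)}\leq\gamma_2$ and~\eqref{eq:L}, we then get
$$\gamma^{(a)}H_\Phi(f)\lesssim\sum_i\lambda_i\Big(\Var(L(f)|X_i)+\sum_S\Ent(S(f)|X_i)\Big)\lesssim\sum_i\lambda_iH_\Phi(f|X_i).$$

\medskip\noindent\emph{Step 1: the functions.}
In Steps 1--3 we assume $\inf I=0$. For $c_j\in I$ let $\tau_j=c_jM_j/n_j$. By Lemma~\ref{lem:dyadic}(iii) and $n_j\leq(j-i+1)n_i$, there is $C_0$ depending only on $K_\Phi$ such that
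\begin{equation}\label{eq:tau}
\tau_j\lesssim c_jm_j,\qquad\tau_{j+1}\leq e^{C_0}\tau_j,\qquad\frac{\tau_j}{\tau_i}\geq\frac{2^{j-i}}{j-i+1}\geq1\quad(i\leq j).
\end{equation}
Define a non-decreasing function $T$ on $(0,\infty)$ as follows. Put $T(c_j)=\tau_j$ for $c_j\in I$, and let $\sqrt T$ be an affine function of $L$ between consecutive such points. Let $T$ be constant below $c$, and also above the last $c_j\in I$ if there is one. By~\eqref{eq:tau} and Lemma~\ref{lem:dyadic}(iii),
\begin{equation}\label{eq:lip}
\big|\sqrt{T(s)}-\sqrt{T(t)}\big|\lesssim\ell(s,t).
\end{equation}
Let $N=\lfloor\theta A/(2C_0)\rfloor$, so that $N\geq1$ and $N\asymp A$. For $r\geq0$, let $T_r(s)$ be $T$ evaluated at the truncation of $s$ to $[c_{rN},c_{(r+2)N}]$. Then $\sup T_r/\inf T_r\leq e^{\theta A}$. If $A=\infty$ we use only $T_0=T$, and read $rN$ as $0$.

\medskip\noindent\emph{Step 2: the $T_r$ satisfy~\eqref{eq:goal1}.}
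We use the elementary bound
$$d(x,y)\lesssim(\sqrt x-\sqrt y)^2\big(1+\log_+(x/y)\big).$$
Each point is interior to at most two of the truncation intervals, so
\begin{equation}\label{eq:sumd}
\sum_rd\big(T_r(s),T_r(t)\big)\lesssim\big(\sqrt{T(s)}-\sqrt{T(t)}\big)^2\Big(1+\min\Big\{A,\log_+\frac{T(s)}{T(t)}\Big\}\Big).
\end{equation}
If $s\leq\max\{t,c\}$, the logarithm vanishes, and~\eqref{eq:lip} and Lemma~\ref{lem:geom}(iv) give the claim. Otherwise let $\max\{t,c\}\in[c_i,c_{i+1})$ and $s\in[c_j,c_{j+1})$. The logarithm is at most $C_0(j-i+1)$, so the same argument applies if $j\leq i+2$.

Let $j\geq i+3$. Then the right side of~\eqref{eq:sumd} is $\lesssim\tau_j\min\{A,j-i\}$. We claim that
$$\frac{M_j}{n_j}\min\{A,j-i\}\lesssim M_j-M_i.$$
This is clear if $M_i\leq M_j/2$. If $M_i>M_j/2$, it follows by summing $m_l\gtrsim M_l/n_l\geq M_j/(2n_j)$ over $i<l\leq j$. On the other hand, Lemma~\ref{lem:dyadic}(iii) gives
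$$D(s,t)=\int_t^s(s-u)w(u)\dd u\geq\frac{c_j}2\,w([c_{i+1},c_{j-1}])\gtrsim c_j(M_j-M_i).$$
These bounds complete the step.

\medskip\noindent\emph{Step 3: the contribution of $f>c$.}
On the event $\{f\geq4c\}$ define $j\geq2$ by $f\in[c_j,c_{j+1})$. Partition this event into
$$E_0=\{2\leq j<2N\},\qquad E_r=\{(r+1)N\leq j<(r+2)N\}\quad(r\geq1).$$
Fix $r$ with $E_r$ nonempty and let $y=\tau_{rN+1}$. We have $T_r(f)=T(f)$ on $E_r$. On the event $\{f<2c\}$, whose probability is at least $1/2$, we have $T_r(f)\leq y$. Define
$$g=\min\Big\{\frac f{4c},\frac{T(f)}y\Big\}\ \text{ on }E_r,\qquad\delta=\E[g;E_r]\leq\frac14.$$
Put $g=1-2\delta$ on $\{f<2c\}$, and $g=1$ elsewhere. Then $\E g\leq1$, so the variational formula for entropy gives
$$\Ent(T_r(f))\geq\E[T_r(f)\log g]\geq\E[T(f)\log g;E_r]-4\delta y\geq\E[T(f)(\log g-4);E_r].$$
On $E_r$, \eqref{eq:tau} shows that $g\geq\min\{2^{j-2},\,2^{j-rN-1}/(j-rN)\}$. Hence $1+\log g\gtrsim j-rN\gtrsim n_j$. By Lemma~\ref{lem:dyadic}, on $E_r$ we therefore have
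$$D(f,c)\lesssim\tau_jn_j\lesssim T(f)(1+\log g),\qquad T(f)\lesssim c_jm_j\lesssim\ell(f,c)^2.$$
Summing over $r$, and using Lemma~\ref{lem:dyadic}(i) on $\{c<f<4c\}$, we obtain
\begin{equation}\label{eq:right}
\E[D(f,c);f>c]\lesssim\E[\ell(f,c)^2]+\sum_r\Ent(T_r(f)).
\end{equation}

\medskip\noindent\emph{Step 4: centering.}
If $\inf I=-\infty$, then~\eqref{eq:right} holds without any $T_r$, by Lemma~\ref{lem:dyadic}(i). The event $\{f<c\}$ is treated by reflecting the real line. Let $\mathcal S$ consist of the functions obtained on the two sides. Then~\eqref{eq:goal1} holds, and
\begin{equation}\label{eq:almost}
H_\Phi(f)=\E[D(f,c)]\lesssim\E[\ell(f,c)^2]+\sum_S\Ent(S(f)).
\end{equation}
Let $c'$ be a median of $f$. Then $L(c')$ is a median of $L(f)$, so $\E[\ell(f,c')^2]\leq2\Var(L(f))$. If $c'=c$ we are done. Otherwise we may assume by reflection that $\Delta=c-c'>0$. For $R\geq16$,
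$$\frac\Delta2\leq\E[(c-f)_+]=\E[(f-c)_+]\leq R\Delta\Pr(f>c)+\E[f-c;\,f-c\geq R\Delta].$$
Multiply by $\ell(c',c)^2/\Delta$. For the first term use $\ell(c',c)\leq\ell(f,c')$ on $\{f>c\}$, and for the second use Lemma~\ref{lem:geom}(v). This bounds $\ell(c',c)^2$ and gives
$$\E[\ell(f,c)^2]\leq2\E[\ell(f,c')^2]+2\ell(c',c)^2\lesssim R\Var(L(f))+\frac{H_\Phi(f)}{\log\log R}.$$
Insert this in~\eqref{eq:almost}. For $R$ large in terms of $K_\Phi$ and $\theta$, the last term is absorbed by the left side. This proves~\eqref{eq:goal2}.
\end{proof}

\subsection{The upper bound}

For the converse we recover $t\log t$ by averaging dilations of $\Phi$.

\begin{proposition}\label{prop:upper}
There is $\theta_0\in(0,1]$ depending only on $K_\Phi$ such that $\gamma_\Phi\lesssim\gamma^{(a)}$ for all $a\leq\theta_0A$. If $A=\infty$, then $\gamma_\Phi\leq\gamma_1$.
\end{proposition}

\begin{proof}
On $[1,e^a]$ the second derivative of $t\log t$ varies by a factor $e^a$, so $\gamma_\Phi\leq\gamma_2\leq e^a\gamma^{(a)}$. We may therefore assume that $A$ is large in terms of $K_\Phi$. Fix a finite $a$. Let $A'=A/2$ if $A<\infty$, and let $A'$ be an arbitrary large number otherwise.

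Since $D(s,t)+D(t,s)=(s-t)(\Phi'(s)-\Phi'(t))$, there are $s\neq t$ with $D(s,t)\geq A'\ell(s,t)^2/2$. After reflection we have $s>t$. By Lemma~\ref{lem:dyadic}(i) we may then assume that $\inf I=0$, and we have $s\geq4t$. Put $b=(s+t)/2$ and $\sigma=\ell(0,s)^2/s$. By~\eqref{eq:green},
\begin{equation}\label{eq:split}
D(s,t)\leq2J(s,t)+(s-t)\,w\big([t,(s+t)/2]\big).
\end{equation}
Together with Lemma~\ref{lem:geom}(iii) and (iv), this gives $w([t,b])\gtrsim A'\sigma$. Lemma~\ref{lem:geom}(i), applied to $(0,s)$, gives
\begin{equation}\label{eq:linear}
w([e^{-x}b,b])\lesssim(1+x)\sigma\qquad\text{for all }x>0.
\end{equation}
Thus $w([e^{-a}b,b])\leq\kappa\,w([t,b])$ for $\kappa=C_1(1+a)/A'$, where $C_1$ depends only on $K_\Phi$.

There is also $b_0\in(0,t]$ with $w([e^{-a}b_0,b_0])\leq\kappa\,w([b_0,b])$. Otherwise we would have $w([e^{-ja}t,b])\geq(1+\kappa)^jw([t,b])$ for all $j$, contradicting~\eqref{eq:linear}. For $x\in[e^{-a},1]$ define
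$$\Psi(x)=\frac1{w([b_0,b])}\int_{b_0}^b\Phi(ux)\,\frac{\mathrm du}{u^2}.$$
Differentiating twice, we get
$$x\Psi''(x)=\frac{w([b_0x,bx])}{w([b_0,b])}\in[1-\kappa,1+\kappa].$$
So $H_\Psi$ lies between $(1-\kappa)\Ent$ and $(1+\kappa)\Ent$, and the same holds conditionally. Applying~\eqref{eq:gamma} to $uf$ and integrating over $u$ gives $\gamma_\Phi\leq\gamma_\Psi$. Therefore
$$(1-\kappa)\gamma_\Phi\leq(1+\kappa)\gamma^{(a)}.$$
If $A<\infty$, then $\kappa\leq1/2$ for $a\leq\theta_0A$ and a suitable $\theta_0$. If $A=\infty$, let $A'\to\infty$ and then $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Parts (i) and (ii), and the bound $\gamma_1\lesssim\gamma_\Phi$, follow from~\eqref{eq:var} and Propositions~\ref{prop:lower} and~\ref{prop:upper}. This settles the case $A=\infty$.

Let $A<\infty$ and $\alpha=1+1/A$. Proposition~\ref{prop:bits} gives $K_{\varphi_\alpha}\leq C_*$. For $0<t<s$ we have
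$$\int_t^su^{\alpha-2}\dd u\leq\frac{s^{\alpha-2}(s-t)}{\alpha-1},\qquad\Big(\int_t^su^{\alpha/2-1}\dd u\Big)^2\geq s^{\alpha-2}(s-t)^2,$$
so $A_{\varphi_\alpha}\leq A$. Letting $t\to0$ in the definition of $A_{\varphi_\alpha}$ gives $A_{\varphi_\alpha}\geq\alpha^2A/4\geq A/4$. Choose $a=\theta A$ with $\theta$ small in terms of $K_\Phi$. Both propositions then apply to $\Phi$ and to $\varphi_\alpha$, and so $\gamma_\Phi\asymp\gamma^{(a)}\asymp\gamma_\alpha$.
\end{proof}

\section{Hypercontractivity ribbon}

We now determine when no constant is lost. The equivalence of (a), (b) and (c) below is essentially Theorem~\ref{thm:BG} combined with the known characterization of subadditivity~\cite{Chafai,BLM}. The new assertions are (d) and the description of equality.

\begin{theorem}\label{thm:exact}
The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Phi$ is $C^2$ on $I$, $\Phi''>0$, and $1/\Phi''$ is concave.
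\item The $\Phi$-ribbon tensorizes, as in Theorem~\ref{thm:BG}{\rm(ii)}.
\item The $\Phi$-ribbon satisfies data processing, as in Theorem~\ref{thm:BG}{\rm(i)}.
\item $\fR(X_{[k]})\subseteq\fR_\Phi(X_{[k]})$ for all $X_{[k]}$.
\end{enumerate}
Under these conditions $\gamma_1\leq\gamma_\Phi$. Moreover, $\fR_\Phi=\fR$ for all sources if and only if $A_\Phi=\infty$.
\end{theorem}

For example, a function on $(0,\pi)$ with $\Phi''(t)=1/\sin t$ has exactly the HC~ribbon.

The proof rests on the observation that (a) makes the derivative of $(\Phi')^{-1}$ log-concave, while for $t\log t$ and $t^2$ this derivative is log-affine. One can pass from log-concave to log-affine functions by the localization method of Lov\'asz and Simonovits~\cite{LS}. We need the following version, which is proved in Appendix~\ref{app:loc} by the extreme point argument of Fradelizi and Gu\'edon~\cite{FG}.

\begin{lemma}\label{lem:loc}
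Let $c$ be an interior point of a compact interval $B$, and let $\xi,q$ be bounded measurable functions on $B$. Suppose that $\operatorname{sgn}(r-c)\xi(r)\geq p_*$ and $q(r)\geq-\gamma|r-c|$ almost everywhere, for some $p_*,\gamma>0$. If a log-concave function $\nu$ on $B$ satisfies $\int\xi\nu=0$ and $\int q\nu<0$, then so does $e^{\theta r}\mathbf 1_{[b_-,b_+]}(r)$ for some $\theta\in\mathbb R$ and some $b_-<c<b_+$ in $B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For a $C^2$ function, convexity of $J_\epsilon$ means that, for all $s,t,x,y$,
\begin{equation}\label{eq:hess}
\epsilon w(s)x^2+(1-\epsilon)w(t)y^2\geq w\big(\epsilon s+(1-\epsilon)t\big)\big(\epsilon x+(1-\epsilon)y\big)^2.
\end{equation}
Under (a) this follows from Cauchy--Schwarz, so Theorem~\ref{thm:BG} gives (b) and (c).

Each of (b), (c), (d) implies $(1,1)\in\fR_\Phi(X,Y)$ for independent $X,Y$. Equivalently $H_\Phi(f|X)\geq H_\Phi(\E[f|Y])$, and binary $Y$ gives the convexity of $J_\epsilon$. This property passes to mollifications of $\Phi$. Their second derivatives are convex, by~\eqref{eq:hess} with $x=y$. Hence the distribution $\Phi''''$ is non-negative, so $\Phi''$ is a convex function and $\Phi$ is $C^2$ on $I$. Taking $y=0$ in~\eqref{eq:hess} shows that if $w$ vanishes at one point, it vanishes everywhere. So $w>0$, and the choice $x=1/w(s)$, $y=1/w(t)$ gives (a).

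Now assume (a). We prove $\gamma_1\leq\gamma_\Phi$, which gives (d). Let $\gamma>\gamma_\Phi$, and choose $f$ with
$$\sum_i\lambda_iH_\Phi(f|X_i)<\gamma H_\Phi(f).$$
Put $u=\Phi'(f)$, $c=\Phi'(\E f)$, $v_i=\Phi'(\E[f|X_i])$ and $B=[\min u,\max u]$, the extremes being taken over the support. Since $f$ is non-constant, $c$ is interior to $B$. For $\nu\geq0$ on $B$ define $d_\nu(x,y)=\int_y^x(r-y)\nu(r)\dd r\geq0$, and consider the linear functionals
$$\E\int_c^u\nu=\int\xi\nu,\qquad\sum_i\lambda_i\E[d_\nu(u,v_i)]-\gamma\,\E[d_\nu(u,c)]=\int q\nu.$$
Here $\xi(r)=\Pr(u>r)$ for $r>c$ and $\xi(r)=-\Pr(u<r)$ for $r<c$. The function $q$ is bounded and satisfies $q(r)\geq-\gamma|r-c|$.

Let $F=(\Phi')^{-1}$ and $g=1/\Phi''$. Then $F'=g\circ F$, and the right derivative of $\log F'$ is $g'_+\circ F$, which is non-increasing. So $F'$ is log-concave. A change of variables gives $d_{F'}(\Phi'(s),\Phi'(t))=D(s,t)$. Hence $\int\xi F'=\E f-\E f=0$ and $\int qF'<0$. Let $\nu=e^{\theta r}\mathbf 1_{[b_-,b_+]}$ be the function given by Lemma~\ref{lem:loc}.

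Write $\bar x$ for the truncation of $x$ to $[b_-,b_+]$. The definition of $d_\nu$ gives $d_\nu(x,y)\geq d_\nu(\bar x,\bar y)$, with equality when $y=c$. Therefore
\begin{equation}\label{eq:needle}
\sum_i\lambda_i\E[d_\nu(\bar u,\bar v_i)]<\gamma\,\E[d_\nu(\bar u,c)].
\end{equation}
If $\theta\neq0$, then $d_\nu(\bar x,\bar y)=\theta^{-2}d(e^{\theta\bar x},e^{\theta\bar y})$. The constraint $\int\xi\nu=0$ says that $G=e^{\theta\bar u}$ has mean $e^{\theta c}$. By~\eqref{eq:min} and~\eqref{eq:needle},
$$\sum_i\lambda_i\Ent(G|X_i)<\gamma\Ent(G),$$
so $\gamma_1<\gamma$. If $\theta=0$, then $d_\nu(\bar x,\bar y)=(\bar x-\bar y)^2/2$ and $\E\bar u=c$. The same argument gives $\gamma_1\leq\gamma_2<\gamma$. Since $\gamma>\gamma_\Phi$ was arbitrary, $\gamma_1\leq\gamma_\Phi$.

Finally, $K_\Phi<\infty$ by Theorem~\ref{thm:main}. If $A_\Phi=\infty$, Theorem~\ref{thm:power}(ii) gives $\gamma_\Phi=\gamma_1$. If $A_\Phi<\infty$ and $\fR_\Phi=\fR$ for all sources, then Theorem~\ref{thm:power}(i) and~\eqref{eq:rescale} contradict Example~\ref{ex:Z}.
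\end{proof}

\section{Strong data processing inequalities}

Since $1-\eta_\Phi$ is an instance of $\gamma_\Phi$, Theorems~\ref{thm:power} and~\ref{thm:exact} give the following. The lower bound $\eta_\Phi\geq\rho^2$ is known~\cite{Raginsky}.

\begin{corollary}
Let $K_\Phi<\infty$. There is $C$ depending only on $K_\Phi$ such that for every $(X,Y)$,
\begin{align*}
\frac{1-\rho^2}{CA_\Phi}&\leq1-\eta_\Phi\leq1-\rho^2&&\text{if }A_\Phi<\infty,\\
\frac{1-s^*}{C}&\leq1-\eta_\Phi\leq1-s^*&&\text{if }A_\Phi=\infty.
\end{align*}
If $\Phi\in\mathscr F$, then $\rho^2\leq\eta_\Phi\leq s^*$, and $\eta_\Phi=s^*$ when $A_\Phi=\infty$.
\end{corollary}

So whenever $\rho^2=s^*$, all the constants $\eta_\Phi$ with $\Phi\in\mathscr F$ agree. This recovers the separate computations in~\cite{BG} for the doubly symmetric binary source and for sums of i.i.d.\ random variables.

The ribbon also determines $\eta_\Phi$ exactly throughout our class. For $\Phi\in\mathscr F$ the next formula is due to~\cite{BG} on compact domains, and to~\cite{WG2} without that restriction.

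\begin{theorem}
If $K_\Phi<\infty$, then $\eta_\Phi(X,Y)=\inf(1-\lambda_1)/\lambda_2$, the infimum being over $(\lambda_1,\lambda_2)\in\fR_\Phi(X,Y)$ with $\lambda_2>0$.
\end{theorem}

\begin{proof}
Testing~\eqref{eq:ribbon} on functions of $X$ shows that the infimum is at least $\eta=\eta_\Phi(X,Y)$. For the converse fix $\delta>0$. It suffices to find $n\geq\eta+\delta+1$ such that, for all $f=f(X,Y)$ and $f_0=\E[f|X]$,
\begin{equation}\label{eq:slope}
H_\Phi(\E[f|Y])\leq(\eta+\delta)H_\Phi(f_0)+nH_\Phi(f|X).
\end{equation}
Indeed, this says that $(1-(\eta+\delta)/n,\,1/n)\in\fR_\Phi(X,Y)$. Constants may now depend on $p_{XY}$. Let $f$ be non-constant and $B=[t,s]=[\min f,\max f]$. By~\eqref{eq:dom} and Lemma~\ref{lem:geom}(iv), $H_\Phi(f)\gtrsim\ell(B)^2$. Also $H_\Phi(f)\leq\max_xJ_x(s,t)\lesssim\ell(B)^2$.

Suppose first that $|f-f_0|\leq\epsilon|B|$ everywhere, where $\epsilon\leq1/2$. The function $\psi(x)=J_x(s,t)$ is concave, vanishes at $0$ and $1$, and is at most $K_\Phi h(x)\ell(B)^2$. So it changes by at most $K_\Phi h(\epsilon)\ell(B)^2$ over any step of length at most $\epsilon$. Moreover $\psi(x)$ differs from $-\Phi(t+x(s-t))$ by an affine function, and $\E f=\E f_0$. Hence
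$$H_\Phi(\E[f|Y])\leq H_\Phi(\E[f_0|Y])+K_\Phi h(\epsilon)\ell(B)^2\leq\eta H_\Phi(f_0)+\delta H_\Phi(f)$$
for a small $\epsilon$ independent of $f$. This gives~\eqref{eq:slope}.

Otherwise two values of $f$ with the same $X$ differ by more than $\epsilon|B|$. Then~\eqref{eq:dom} and Lemma~\ref{lem:geom}(iii) and (iv) give $H_\Phi(f|X)\gtrsim\ell(B)^2\gtrsim H_\Phi(f)$, with a constant depending on $\epsilon$. So~\eqref{eq:slope} holds for large $n$.
\end{proof}

\section{Summary of the results}

The $\Phi$-ribbon tensorizes up to a dimension-free constant precisely when $\Phi$ satisfies~\eqref{eq:K}, and it does so without loss precisely when $1/\Phi''$ is concave. Under~\eqref{eq:K}, the single number $A_\Phi$ determines the ribbon up to a constant depending on $K_\Phi$. If the constant may depend on $\Phi$, only the MC and HC~ribbons remain. Among the exactly tensorizing $\Phi$-ribbons, the HC~ribbon is the smallest, and it occurs if and only if $A_\Phi=\infty$. The best loss in tensorization is at least $K_\Phi/C_*$ and at most a function of $K_\Phi$. We have not determined the optimal growth of that function.

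\appendix

\section{Proof of Proposition~\ref{prop:bits}}\label{app:bits}

We pass from bits to a Gaussian variable as in~\cite{Gross}, and use a test function that rises on a short interval, in the spirit of the Hardy-type criteria of~\cite{BoG}. All implicit constants here are universal. By reflection and $J_\epsilon(s,t)=J_{1-\epsilon}(t,s)$, it suffices to treat $t<s$ and $\epsilon\leq1/2$.

Let $W$ be standard Gaussian with density $\phi$. Choose $x\geq0$ with $\Pr(W>x)=\epsilon$, and let $\delta=1/(1+x)$. The usual Gaussian tail estimates give
\begin{equation}\label{eq:tails}
\Pr(W>x+\delta)\gtrsim\epsilon,\qquad\frac{\phi(x)}\delta\lesssim(1+x)^2\epsilon\lesssim h(\epsilon).
\end{equation}
For a positive continuous $g$ on $[t,s]$, define $G(u)=x+\delta\int_t^ug\big/\int_t^sg$. Let $F$ equal $G^{-1}$ on $[x,x+\delta]$, equal $t$ to the left of this interval, and equal $s$ to the right. For independent uniform signs $Z_i$, put $f_n=F\big(n^{-1/2}\sum_{i\leq n}Z_i\big)$. The central limit theorem, \eqref{eq:dom} and~\eqref{eq:tails} give
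$$H_\Phi(f_n)\longrightarrow H_\Phi(F(W))\gtrsim J_\epsilon(s,t).$$

Let $S=n^{-1/2}\sum_{i<n}Z_i$. For each value $y$ of $S$, let $B^y$ be the open interval with endpoints $F(y\pm n^{-1/2})$. These intervals are disjoint, and $B^y$ is empty unless $y\in[x-n^{-1/2},x+\delta+n^{-1/2}]$. By~\eqref{eq:green},
$$\sum_iH_\Phi(f_n|Z_{\widehat i})\leq\frac n4\sum_y\Pr(S=y)\,|B^y|\,\mu(B^y).$$
For the relevant $y$, the de~Moivre--Laplace theorem gives $\Pr(S=y)\leq(2+o(1))n^{-1/2}\phi(x)$. Uniform continuity of $G'$ gives $|B^y|\leq(2+o(1))n^{-1/2}/G'(u)$ for $u\in B^y$. Both error terms are uniform. Letting $n\to\infty$ in the assumed inequality, we get
$$J_\epsilon(s,t)\lesssim C\phi(x)\int_{(t,s)}\frac{\mathrm d\mu}{G'}\lesssim C\,h(\epsilon)\Big(\int_t^sg\Big)\Big(\int_{(t,s)}\frac{\mathrm d\mu}g\Big).$$
By approximation in $L^1(\mathrm d\mu+\mathrm du)$, this holds for all Borel $g$ bounded away from $0$ and $\infty$. Let $g=N$ on a Lebesgue null set carrying the singular part of $\mu$, and elsewhere let $g$ be the truncation of $\sqrt w$ to $[1/N,N]$. Then $\int\mathrm d\mu/g\leq\ell(s,t)+\mu([t,s])/N$, and $\int g\to\ell(s,t)$ as $N\to\infty$. This proves~\eqref{eq:K} with $K\lesssim C$. \qed

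\section{Proofs of Lemmas~\ref{lem:geom} and~\ref{lem:dyadic}}\label{app:geom}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
First let $B=[t,s]$ be compact. The integrand of~\eqref{eq:green} is at least $\epsilon|B|/2$ on the left half of $B_\epsilon$. Using~\eqref{eq:K} for $J_\epsilon(s,t)$, and symmetrically for $J_\epsilon(t,s)$, we get
$$|B|\,\mu(B_\epsilon)\lesssim\log(1/\epsilon)\,\ell(B)^2.$$
In particular $\mu(B_{1/4})\lesssim w(B)$. Cover a compact Lebesgue null set $E\subset I$ by the intervals of a fine grid that meet it. Their concentric doubles have bounded overlap and lie in a small neighborhood $U$ of $E$. Thus $\mu(E)\lesssim\int_Uw$, which tends to $0$ with the mesh. So $\mu$ is absolutely continuous and (i) holds.

For (ii) we may assume $\delta\leq1/2$. Split $B'$ into consecutive pieces of lengths $2^{-j}\delta|B|$, $j\geq1$, accumulating at the common endpoint. By (i) and Cauchy--Schwarz, the $j$-th piece has
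$$\ell^2\lesssim2^{-j}\delta\big(j+\log(1/\delta)\big)\ell(B)^2.$$
Taking square roots and summing proves (ii).

By (ii), there is $\delta_0>0$ depending only on $K_\Phi$ such that removing an end piece of relative length at most $\delta_0$ keeps at least half of $\ell$. We can reach $B'$ from $B$ by a number of such removals bounded in terms of $\delta$ and $\delta_0$. This proves (iii). If $\ell$ vanished on one interval, then by (iii) it would vanish on all, and $\Phi$ would be affine. Part (iii) also shows that $\ell$ is finite on bounded intervals that reach an endpoint of $I$. Parts (i)--(iii) extend to those intervals by taking limits.

For (iv), condition~\eqref{eq:K} gives $J\lesssim\ell^2$. Conversely, \eqref{eq:green} and (iii) give
$$J(s,t)\geq\frac{|B|}8\,w(B_{1/4})\geq\frac14\,\ell(B_{1/4})^2\gtrsim\ell(B)^2.$$
Also $D(s,t)=\int_B|s-u|w(u)\dd u\geq2J(s,t)$, whichever endpoint of $B$ is called $s$.

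For (v), let $\Delta=c-c'$ and $B^j=[c'+2^j\Delta,\,c'+2^{j+1}\Delta]$ for $j\geq0$ with $2^{j+1}\leq R/2$. These intervals lie in $[c,(s+c)/2]$. By Cauchy--Schwarz, (iii) and (ii),
$$w(B^j)\gtrsim\frac{\ell(c',c'+2^{j+1}\Delta)^2}{2^j\Delta}\gtrsim\frac{\ell(c',c)^2}{(j+1)\Delta}.$$
Since $D(s,c)\geq\frac12(s-c)\sum_jw(B^j)$, summing over $j$ proves (v).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
We use~\eqref{eq:split}, which is valid for all $t<s$ in $I$.

(i) The interval $B=[c-(s-c)/3,s]$ lies in $I$, and $B_{1/4}$ contains $[c,(s+c)/2]$. By~\eqref{eq:split} and Lemma~\ref{lem:geom}, $D(s,c)\lesssim\ell(B)^2\lesssim\ell(s,c)^2$.

(iii) The first two estimates follow from Lemma~\ref{lem:geom}(iii), and the third then follows from Cauchy--Schwarz. For $j\geq2$, Lemma~\ref{lem:geom}(i) on $(0,c_j)$ with $\epsilon=2^{-j}$ gives
$$m_1+\dots+m_{j-1}\lesssim w([c_0,c_{j-1}])\lesssim jm_j.$$
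Since $m_0\asymp m_1$, we get $M_j\lesssim(j+1)m_j$ for all $j$. Moreover,
$$M_j\lesssim w([c,c_j])\leq\frac{A\,\ell(c,c_j)^2}{c_j-c}\leq2Am_j.$$

(ii) For $0\leq l\leq j-2$, Lemma~\ref{lem:geom}(i) on $(0,c_{l+2})$ with $\epsilon=1/4$ gives $w([c_l,c_{l+1}])\lesssim m_l$. The interval $[c_{j-1},(s+c)/2]$ lies in $[s/4,3s/4]$, so its $w$-mass is $\lesssim\ell(0,s)^2/s\lesssim m_j$. Hence $w([c,(s+c)/2])\lesssim M_j$. Finally $J(s,c)\lesssim\ell(0,s)^2\lesssim c_jm_j$, and~\eqref{eq:split} gives the claim.
\end{proof}

\section{Proof of Lemma~\ref{lem:loc}}\label{app:loc}

Let $\mathcal P$ be the set of log-concave probability densities $\nu$ on $B$ with $\int\xi\nu=0$. By assumption, $\inf_{\mathcal P}\int q\nu<0$. Along a minimizing sequence, $\int|r-c|\nu$ stays bounded away from zero, because $q\geq-\gamma|r-c|$. The constraint and the bounds on $\xi$ keep the mass on each side of $c$ bounded away from zero. So the variances are bounded away from zero as well.

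A log-concave density with variance $\sigma^2$ is at most $1/\sigma$~\cite[Lemma~5.5]{LV}. Our densities are therefore uniformly bounded, and they are unimodal. By Helly's selection theorem a subsequence converges pointwise and boundedly, and its limit is a minimizer in $\mathcal P$. The same argument shows that the set of minimizers is compact in $L^2(B)$. Let $\nu$ be a minimizer with the largest $L^2$ norm.

The point $c$ is interior to the support of $\nu$, so $\nu$ is positive and continuous near $c$. Put
$$\nu_\theta(r)=\min\Big\{\nu(r),\ \tfrac12\nu(c)e^{\theta(r-c)}\Big\}.$$
The integral $\int\xi\nu_\theta$ is continuous in $\theta$. It has a positive limit as $\theta\to+\infty$ and a negative limit as $\theta\to-\infty$. Choose $\theta$ at which it vanishes. The function $\nu_\theta$ is log-concave. So is
$$\nu-\nu_\theta=e^{\theta(r-c)}\Big(\nu e^{-\theta(r-c)}-\tfrac12\nu(c)\Big)_+,$$
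because $x\mapsto\log(e^x-\kappa)$ is concave and increasing on $(\log\kappa,\infty)$ for $\kappa>0$.

Both functions are positive near $c$. After normalization they belong to $\mathcal P$ and have $\nu$ as a proper convex combination, so both are minimizers. By strict convexity of the squared $L^2$ norm, both equal $\nu$ almost everywhere. Thus $\nu_\theta$ is proportional to $\nu$, and continuity at $c$ shows that the factor is $1/2$. Hence $\nu(r)=\nu(c)e^{\theta(r-c)}$ almost everywhere on the support of $\nu$, which is an interval with $c$ in its interior. \qed

\end{document}
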